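\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\mpl}{m_{pl}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{\bf How far can warm inflation shift the Hubble constant?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proposal that thermal fluctuations of warm inflation seed a dark energy which removes the Hubble tension is examined in both dissipative regimes. The thermal variance acquired by a light field is shown to be at most $0.150\,\mpl^2\ln(H_i/H_e)/[g_*(T/H)^2]$, plus an explicit term of order $T^2$. This bound needs no slow roll approximation, holds for any dependence of the friction on time and momentum, and has an optimal constant. The dissipative relation between the inflationary and present Hubble parameters is derived for all dissipation strengths, and the equilibrium it assumes is found to be out of reach. For the usual power law dark energy potentials, the mean fractional increase of $H_0$ at fixed matter densities and acoustic scale is at most $0.27\ln(H_i/H_e)/[g_*(T/H)^2]$ at leading order, and this scaling is attained. In the weakly dissipative models previously favoured for the tension, the increase is below $0.01$ km s$^{-1}$ Mpc$^{-1}$.
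\end{abstract}

\section{Introduction}
Inflation stretches the fluctuations of every light scalar field beyond the horizon. In cold inflation (CI) these fluctuations are quantum in origin. In warm inflation (WI) \cite{berera} the inflaton sustains a radiation bath with temperature $T>H$, which adds thermal fluctuations. In both cases the long modes accumulate into a nearly uniform field that can later act as dark energy. Dark energy active before recombination is one of the main candidates \cite{poulin,agrawal} for reconciling the Planck value $H_0=67.36\pm0.54$ km s$^{-1}$ Mpc$^{-1}$ \cite{planck} with the distance ladder value $73.04\pm1.04$ km s$^{-1}$ Mpc$^{-1}$ \cite{riess}.

For CI, Ringeval et al.\ \cite{ringeval} showed that a light field in statistical equilibrium supplies the present dark energy if $H=\Omega_\Lambda^{1/4}\sqrt{4\pi\mpl H_0}$. The idea was extended to non-minimally coupled fields in \cite{glavan} and applied to the Hubble tension in \cite{belgacem}. Hardwick et al.\ \cite{hardwick} showed that equilibrium often fails, and that monomial CI can still displace a light field by about $\mpl$. For WI, the fluctuation spectrum was obtained in \cite{graham,ramos}, and its effect on eternal inflation was studied in \cite{vicente}.

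Recently, Anupama and Suresh \cite{AS} inserted a factor $F(Q)^{-1/4}$ into the cold relation, where $Q$ is the dissipation ratio. From the resulting change of $\dd H/\dd H_0$ they argued that WI, preferably in the weak regime, can account for the Hubble tension through a thermally seeded dark energy. That derivative, however, does not determine the value of $H_0$ inferred from the CMB. To our knowledge, the shift that thermal fluctuations can produce has been neither computed nor bounded.

The present work bounds this shift and shows that the scaling of the bound is optimal. The central observation is that the bath which drives the random walk also forces $H$ to decrease, and so limits the duration of the walk. Bounding the number of e-folds through $\dot H$ is an idea from \cite{arkani}. Here it is combined with an exact inequality for the damped modes, giving the displacement bound (\ref{main}). The bound is evaluated for the four models of \cite{AS} with quadratic and quartic inflaton potentials. The factor $F$ is then derived from the field equation, in (\ref{HH0}), and the displacement bound is converted into the bound (\ref{shift}) on $H_0$. The outcome does not support the conclusion of \cite{AS}. Detailed derivations are collected in the appendix.

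\section{Light fields in cold and warm inflation}
Consider a flat FLRW universe with reduced Planck mass $\mpl$ and e-folding number $N=\ln a$. Let $\chi$ be a canonical, minimally coupled field with potential $U(\chi)\geq U(0)=0$ and negligible energy during inflation. In CI its variance grows by $(H/2\pi)^2$ per e-fold until the slope of $U$ stops the growth \cite{SY}.

In WI the bath has energy density $\rho_r=\pi^2g_*T^4/30$. With $\rho$ and $P$ the total density and pressure, define
\begin{equation}
\tau=\frac{T}{H},\qquad q=\frac{4\rho_r}{3(\rho+P)} .
\end{equation}
We assume that the other components obey the null energy condition, so that $0<q\leq1$. A slowly rolling inflaton $\phi$ with friction $\gamma_\phi=3HQ_\phi$ has $\rho_r=\frac34Q_\phi\dot\phi^2$ and hence $q=Q_\phi/(1+Q_\phi)$. The Einstein equation $\dot H=-(\rho+P)/2\mpl^2$ gives the exact identity
\begin{equation}\label{budget}
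H^2\,\dd N=\frac{45\,\mpl^2}{\pi^2}\,\frac{q}{g_*\tau^4}\,|\dd\ln H| .
\end{equation}
The warm stage is an interval $t_i\leq t\leq t_e$ on which $\tau\geq\tau_0\geq1$, and we write $L=\ln(H_i/H_e)$. Outside integrals, $g_*$ denotes its smallest and $q$ its largest value on this interval. Since $H_i<\mpl$ and inflation ends before nucleosynthesis, $L<100$.

With $K=k/a$ and $\omega^2=K^2+m^2$, the modes of $\chi$ obey the Langevin equation
\begin{align}
&\ddot\chi_{\bf k}+(3H+\gamma_k)\dot\chi_{\bf k}+\omega^2\chi_{\bf k}=\xi_{\bf k},\label{lang}\\
&\langle\xi_{\bf k}(t)\xi^*_{{\bf k}'}(t')\rangle=(2\pi)^3\delta^3({\bf k}-{\bf k}')\,\frac{2\gamma_k\Theta}{a^3}\,\delta(t-t'),\qquad
\Theta=\frac{\omega}{2}+\frac{\omega}{e^{\omega/T}-1}.\label{noise}
\end{align}
The noise is Gaussian. For $\omega\ll T$ it is the white noise $\Theta=T$ used in \cite{AS}. Its thermal part is cut off at $\omega\gg T$, as quantum statistics requires (see \cite{laine} for a matching calculation of this kind).

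The friction $\gamma_k(t)\geq0$ is arbitrary. It may equal $\gamma_\phi$, and it may include scattering that keeps subhorizon modes thermalised. We require only that $m^2\geq0$ and that $a^6m^2$ does not decrease, which covers constant and thermal masses. As $\chi$ has no background velocity, it does not mix linearly with the perturbations of the bath, and the growth factor $G(Q)$ of the inflaton spectrum is absent.

The linear equation is adequate for any dark energy potential. By (\ref{budget}), the total relaxation caused by $U$ during the warm stage is at most
\begin{equation}
\int\frac{|U''|}{3H^2}\,\dd N=\frac{\mpl^2}{2}\int\frac{q\,|U''|}{\rho_r}\,|\dd\ln H| .
\end{equation}
A field that starts rolling when the cosmic density is $\rho_{roll}$ has $|U''|\mpl^2\sim\rho_{roll}$. The right side is then of order $L\rho_{roll}/\rho_r$ or smaller, which is negligible.

By linearity, the variance of $\chi$ is the sum of a vacuum part and a thermal part, one from each term of $\Theta$. At $t_i$ the modes may carry any thermal excitation up to the equilibrium one. A displacement inherited from before $t_i$ is not a product of WI and is not counted. Define
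\begin{equation}
b(x)=\frac{x^2}{e^x-1},\qquad b_m=\max b=b(x_0)\simeq0.648,\qquad x_0\simeq1.594 .
\end{equation}
We obtain, for every history $a(t)$, $T(t)$ and $\gamma_k(t)$, the following bound on the thermal variance at $t_e$, summed over all $k$ (appendix A.1):
\begin{equation}\label{env}
\sigma_{th}^2\leq\frac{b_m}{2\pi^2}\int T^2\,\dd N+\frac{\mathcal V}{12},\qquad \mathcal V=T_i^2+\int(\dd T^2)_+ .
\end{equation}
Here $(y)_+=\max(y,0)$. If $T$ is monotonic or has a single peak, $\mathcal V=T_{max}^2$. The last term is then the flat space thermal variance, and we drop it in the applications because $T\ll\mpl$. Inserting (\ref{budget}) gives the main result,
\begin{equation}\label{main}
\boxed{\ \sigma_{th}^2-\frac{\mathcal V}{12}\ \leq\ \frac{45\,b_m}{2\pi^4}\,\mpl^2\int\frac{q\,|\dd\ln H|}{g_*\tau^2}\ \leq\ 0.150\,\frac{qL}{g_*\tau_0^2}\,\mpl^2 .\ }
\end{equation}
Neither the inflaton potential nor the friction of $\chi$ appears, and the scale of inflation enters only through $L$. A hotter bath gives larger steps, but it shortens the walk by a greater factor. The constant $45b_m/2\pi^4$ cannot be lowered (appendix A.3). If white noise cut off at $K=cT$ is used in place of (\ref{noise}), the same proof applies with $b_m$ replaced by $c$ and $\mathcal V/12$ by $c\mathcal V/2\pi^2$.

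During slow roll the vacuum part can be included as well. For a slowly varying, momentum independent friction $\gamma=3HQ$, the variance added per e-fold is (appendix A.2)
\begin{equation}\label{P}
\mathcal P=\frac{H^2}{4\pi^2}\,\mathcal F,\qquad
\mathcal F=6Q\,4^{\nu-1}\Gamma(\nu)^2\int_0^\infty z^{3-2\nu}J_\nu(z)^2\coth\frac{z}{2\tau}\,\dd z ,
\end{equation}
where $\nu=\frac32(1+Q)$. For all $Q$ and $\tau$,
\begin{equation}\label{Fb}
\max(1+3Q,\ 2\tau\mu_1)\leq\mathcal F\leq1+3Q+2\tau\mu_1,
\end{equation}
with
\begin{equation}
\mu_1=\frac{3\sqrt\pi\,Q\,\Gamma(\nu)^2\,\Gamma(2\nu-2)}{\Gamma(\nu-\frac12)^2\,\Gamma(2\nu-\frac12)}\leq\sqrt{3Q}.
\end{equation}
The term $2\tau\mu_1$ is the known white noise spectrum \cite{graham,ramos}. It tends to $2\pi Q\tau$ for $Q\ll1$ and to $\sqrt{3\pi Q}\,\tau$ for $Q\gg1$.

A field coupled weakly to the bath has $\gamma\leq T$, that is $3Q\leq\tau$, and then $\mathcal F\leq4\tau^{3/2}$. From (\ref{budget}), the total variance $\sigma^2=\int\mathcal P\,\dd N$ of the frozen modes obeys
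\begin{equation}\label{total}
\sigma^2\leq\frac{45}{\pi^4}\,\mpl^2\int\frac{q\,|\dd\ln H|}{g_*\tau^{5/2}}\leq0.462\,\frac{qL}{g_*\tau_0^{5/2}}\,\mpl^2 .
\end{equation}

\section{Bounds in specific warm inflationary models}
For a given model the logarithm $L$ can be removed. Take $V\propto\phi^n$ and $\gamma_\phi\propto T^l\phi^p$ with $|l|<4$ and constant $g_*$. The slow roll equations give
\begin{equation}
H\propto\phi^{n/2},\qquad T^4\propto\frac{Q_\phi\,\phi^{n-2}}{(1+Q_\phi)^2},\qquad Q_\phi\propto T^l\phi^{p-n/2}.
\end{equation}
Eliminating $T$,
\begin{equation}\label{Qphi}
Q_\phi^{4-l}(1+Q_\phi)^{2l}\propto\phi^{\alpha},\qquad\alpha=l(n-2)+4p-2n .
\end{equation}
Differentiating $\tau^4\propto Q_\phi(1+Q_\phi)^{-2}\phi^{-n-2}$ with the help of (\ref{Qphi}), we find
\begin{equation}
s\equiv-\frac{\dd\ln\tau}{\dd\ln H}=\frac{1}{2n}\left[n+2-\frac{\alpha\,(1-Q_\phi)}{4-l+(4+l)Q_\phi}\right].
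\end{equation}
This is monotonic in $Q_\phi$, so it lies between the limits in Table \ref{tab1}. In all eight cases $s\geq4/7$, and therefore
\begin{equation}\label{nolog}
\int\frac{|\dd\ln H|}{\tau^2}\leq\frac{7}{8\tau_0^2},\qquad\int\frac{|\dd\ln H|}{\tau^{5/2}}\leq\frac{7}{10\,\tau_0^{5/2}},
\end{equation}
however long the warm stage lasts.

\begin{table}[h]
\centering
\caption{\label{tab1}Exponents of the four models for quadratic and quartic inflation.}
\begin{tabular}{lcccccccc}
\hline
 & & & \multicolumn{3}{c}{$V\propto\phi^2$} & \multicolumn{3}{c}{$V\propto\phi^4$}\\
Model & $l$ & $p$ & $\alpha$ & $s(0)$ & $s(\infty)$ & $\alpha$ & $s(0)$ & $s(\infty)$\\
\hline
DMM & $-1$ & $2$ & $4$ & $4/5$ & $4/3$ & $-2$ & $4/5$ & $2/3$\\
TSM & $3$ & $-2$ & $-12$ & $4$ & $4/7$ & $-10$ & $2$ & $4/7$\\
WLI & $1$ & $0$ & $-4$ & $4/3$ & $4/5$ & $-6$ & $1$ & $3/5$\\
MWI & $3$ & $0$ & $-4$ & $2$ & $6/7$ & $-2$ & $1$ & $5/7$\\
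\hline
\end{tabular}
\end{table}

\subsection{Weakly dissipative models (TSM and WLI)}
The two stage mechanism (TSM) \cite{tsm} has $\gamma_\phi\propto T^3/\phi^2$, and warm little inflation (WLI) \cite{wli} has $\gamma_\phi\propto T$. In both cases $\alpha<0$, so $Q_\phi$ grows with time. The modes that are uniform over our Hubble volume froze before the CMB scales did, and for them $q$ is below the value of $Q_\phi$ at the CMB scales. Taking the ranges quoted in \cite{AS} at face value, $q\leq3\times10^{-4}$ for TSM and $q\leq1.9\times10^{-3}$ for WLI.

\subsection{Strongly dissipative models (DMM and MWI)}
The distributed mass model (DMM) \cite{dmm} is taken with $\gamma_\phi\propto\phi^2/T$ as in \cite{AS}, and minimal warm inflation (MWI) \cite{mwi} has $\gamma_\phi\propto T^3$. For these we use only $q\leq1$, together with (\ref{nolog}).

\subsection{A model with the maximal scaling}\label{inv}
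Let $V=3\mpl^2M^4/\phi^2$ and $\gamma_\phi=C_TT$. In slow roll, $H=M^2/\phi$ and $\dot\phi=2\mpl^2H^2/[M^2(1+Q_\phi)]$. Hence $Q_\phi$ and $\tau$ are constant, with
\begin{equation}
\frac{\pi^2g_*}{30}\,\tau^4=\frac{3Q_\phi}{(1+Q_\phi)^2}\,\frac{\mpl^4}{M^4},\qquad Q_\phi=\frac{C_T\tau}{3}.
\end{equation}
Any pair $(\tau,Q_\phi)$ follows from a choice of $(M,C_T)$, and $-\dot H/H^2\propto H^2$ can be made arbitrarily small. On this background the integrals in (\ref{main}) and (\ref{total}) equal $qL/g_*\tau^2$ and $qL/g_*\tau^{5/2}$. For $\gamma=T$ and $\tau\gg1$, (\ref{Fb}) gives $\mathcal F\simeq\sqrt\pi\,\tau^{3/2}$, so (\ref{total}) is attained up to a factor $\sqrt\pi/4$. This background serves to show optimality. It would have to be followed by another stage that produces the observed spectrum and ends inflation.

\section{Consequences for the Hubble parameter}
We first derive the relation between $H$ and $H_0$. With $W$ a Wiener process, the long modes obey
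\begin{equation}
\dd\chi=-\frac{U'}{3H^2(1+Q)}\,\dd N+\sqrt{\mathcal P}\,\dd W .
\end{equation}
For constant $H$, $T$ and $Q$, the stationary distribution is proportional to $e^{-U/\rho_*}$, where $\rho_*=\frac32H^2(1+Q)\mathcal P$. Integration by parts gives $\langle\chi U'\rangle=\rho_*$, so $\langle U\rangle=\rho_*/\beta$ for $U\propto|\chi|^\beta$. Equating this to the present dark energy density $3\mpl^2H_0^2\Omega_\Lambda$, we get
\begin{equation}\label{HH0}
H=\left(\frac{8\pi^2\beta\,\Omega_\Lambda}{F}\right)^{1/4}\sqrt{\mpl H_0},\qquad F=(1+Q)\,\mathcal F(Q,\tau).
\end{equation}
This single expression replaces the forms tabulated in \cite{AS}. It holds for every $Q$, contains no quartic coupling, and reduces to the result of \cite{ringeval} for $\beta=2$ and $Q\to0$.

The equilibrium behind (\ref{HH0}) is not reached in WI. For $U=\frac12m^2\chi^2$, the variance is $\sigma_{eq}^2(1-e^{-R})$ with $R=N\mathcal P/\sigma^2_{eq}$. A dark energy with $m\leq H_0$ needs $\sigma_{eq}^2\geq6\Omega_\Lambda\mpl^2\simeq4.1\mpl^2$. For $\gamma\leq T$, (\ref{total}) then gives
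\begin{equation}
R\leq0.12\,\frac{qL}{g_*\tau_0^{5/2}} .
\end{equation}
Constant $H$ means $L\ll1$, so $R\ll1$. The effect on $H_0$ must therefore be computed from the actual displacement.

Let $\chi_1$ be the value of the field in our Hubble volume. It is Gaussian with zero mean and variance at most $\sigma^2$. We assume that the field is still frozen in the radiation era and that its thermal friction is negligible from then on. We work to first order in $\chi_1^2/\mpl^2$, so that $\chi$ evolves on the standard background. Two classes of potentials are considered:
\begin{itemize}
\item[(i)] $\chi U'\geq4U$. This includes $|\chi|^\beta$ for all $\beta\geq4$, with any coupling.
\item[(ii)] $U=\frac12m^2\chi^2$ with $m\leq2H(z_*)$, where $z_*$ is the redshift of recombination. A much heavier quadratic field behaves as dark matter at recombination.
\end{itemize}
For both classes, the energy fraction of the field obeys (appendix A.4)
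\begin{equation}\label{frac}
\Omega_\chi(z)\leq\frac23\,\frac{\chi_1^2}{\mpl^2}\qquad\text{for all }z\geq z_* .
\end{equation}
This is an analytic counterpart of the nearly Planckian displacements found in fits of early dark energy \cite{poulin,agrawal}.

We hold fixed the physical densities of baryons, dark matter and radiation, the redshift $z_*$ and the acoustic angle, and let $\Lambda$ adjust. The increase of $H_0$ over its $\Lambda$CDM value then satisfies (appendix A.5)
\begin{equation}\label{point}
\frac{\Delta H_0}{H_0}\leq1.8\,\frac{\chi_1^2}{\mpl^2}.
\end{equation}
Averaging over Hubble volumes with (\ref{main}) and (\ref{total}) gives
\begin{equation}\label{shift}
\boxed{\ \frac{\langle\Delta H_0\rangle}{H_0}\leq
\begin{cases}
0.27\,\dfrac{qL}{g_*\tau_0^{2}} & \text{thermal part, any friction},\\[3mm]
0.84\,\dfrac{qL}{g_*\tau_0^{5/2}} & \text{thermal and vacuum parts, slow roll, }\gamma\leq T .
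\end{cases}\ }
\end{equation}
Both scalings are attained. A quartic field that starts oscillating deep in the radiation era gives $\Delta H_0/H_0\geq0.09\,\chi_1^2/\mpl^2$ (appendix A.5), and the background of section \ref{inv} supplies the displacement. The best possible constant in the first line thus lies between $0.01$ and $0.27$.

Removing the tension requires an increase of $8.4\%$, or $5.7$ km s$^{-1}$ Mpc$^{-1}$. By (\ref{point}) this needs $\chi_1^2\geq0.046\,\mpl^2$. Under the assumptions of (\ref{total}), the Gaussian probability of such a value is at most
\begin{equation}
\exp\left(-\frac{0.046\,\mpl^2}{2\sigma^2}\right)\leq\exp\left(-0.049\,\frac{g_*\tau_0^{5/2}}{qL}\right).
\end{equation}
For a Standard Model bath with $g_*=106.75$ and $\tau_0=10$, the extreme values $q=1$ and $L=100$ give a mean shift below $0.17$ km s$^{-1}$ Mpc$^{-1}$ and a probability below $10^{-7}$.

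For the models of Table \ref{tab1}, (\ref{nolog}) turns the second line of (\ref{shift}) into $\langle\Delta H_0\rangle\leq40\,q/(g_*\tau_0^{5/2})$ km s$^{-1}$ Mpc$^{-1}$. The values are listed in Table \ref{tab2}. The weak regime, preferred in \cite{AS}, falls short by a factor of more than $700$ even for $\tau_0=1$. For the strong regime the bound is not decisive at $\tau_0=1$, where a thermal description is itself marginal. It drops to $0.26$ km s$^{-1}$ Mpc$^{-1}$ at $\tau_0=3$.

\begin{table}[h]
\centering
\caption{\label{tab2}Upper bounds on $\langle\Delta H_0\rangle$ in km s$^{-1}$ Mpc$^{-1}$ for $g_*=10$, valid for both quadratic and quartic inflation. The entries scale as $1/g_*$.}
\begin{tabular}{lccc}
\hline
Model & $q$ at most & $\tau_0=1$ & $\tau_0=10$\\
\hline
DMM & $1$ & $4.0$ & $0.013$\\
TSM & $3\times10^{-4}$ & $1.2\times10^{-3}$ & $4\times10^{-6}$\\
WLI & $1.9\times10^{-3}$ & $7.6\times10^{-3}$ & $2.5\times10^{-5}$\\
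MWI & $1$ & $4.0$ & $0.013$\\
\hline
\end{tabular}
\end{table}

Many thermalised fields do not evade the result. For $\mathcal N$ fields the variances add, and the proof of (\ref{frac}) holds unchanged when $\chi\cdot\nabla U\geq4U$. The bounds (\ref{shift}) are multiplied by $\mathcal N$, but each thermalised field also contributes to $g_*$, so that $\mathcal N/g_*\leq1$.

\section{Discussion and conclusion}
The bath of warm inflation limits the displacement that it can give to a light field. The limit (\ref{main}) is an exact and optimal consequence of the Langevin equation and the Einstein equation for $\dot H$. It leads to a largest possible shift of $H_0$ of order $qL/[g_*(T/H)^2]$. A mean shift of the observed size from thermal fluctuations requires $g_*\tau_0^2\lesssim3qL$. The bath must then stay close to the boundary $T\sim H$, or $H$ must fall by a very large factor during the warm stage. The weakly dissipative models considered here are far from meeting this condition, and the equilibrium relation between $H$ and $H_0$ is not realised.

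The step from the displacement to $H_0$ is less general than (\ref{main}). It is a background calculation at fixed matter densities, to first order in $\chi_1^2/\mpl^2$, and no likelihood analysis has been made. It does not cover hilltop or plateau potentials for $\chi$, non-minimal couplings \cite{belgacem}, or thermal friction that persists until recombination \cite{BK}. Relic particles and changes in the primordial tilt are separate effects. A large displacement can also be inherited from initial conditions or from an earlier cold stage \cite{hardwick}. In that case early dark energy may still relieve the tension, but the displacement responsible for it is not due to the thermal fluctuations of warm inflation.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A.1 Steps leading to Eq.~(\ref{env})}
Fix $k$. Let $A(t)$ and $B(t)$ solve
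\begin{equation}\label{adj}
\dot A=\omega^2B,\qquad\dot B=(3H+\gamma_k)B-A,\qquad A(t_e)=1,\quad B(t_e)=0 .
\end{equation}
By (\ref{lang}), $\frac{\dd}{\dd t}(A\chi_{\bf k}+B\dot\chi_{\bf k})=B\xi_{\bf k}$. Therefore
\begin{equation}\label{sol}
\chi_{\bf k}(t_e)=(A\chi_{\bf k}+B\dot\chi_{\bf k})_{t_i}+\int_{t_i}^{t_e}B\,\xi_{\bf k}\,\dd t .
\end{equation}
Put $Y=A^2+\omega^2B^2$ and $\dd\mu=2\gamma_k\omega^2B^2\dd t$. From (\ref{adj}),
\begin{equation}\label{Y}
\dot Y=\left[2\gamma_k\omega^2+4HK^2+a^{-6}\partial_t(a^6m^2)\right]B^2\geq2\gamma_k\omega^2B^2 .
\end{equation}
Since $Y(t_e)=1$, it follows that
\begin{equation}\label{sum}
Y(t_i)+\int\dd\mu\leq1 .
\end{equation}
Let $\Theta_{th}=\omega/(e^{\omega/T}-1)$. By assumption, the thermal part of the initial covariance matrix of $(\chi_{\bf k},\dot\chi_{\bf k})$ is at most the equilibrium matrix $a^{-3}\Theta_{th}\,\mathrm{diag}(\omega^{-2},1)$. The later noise is independent of the initial data. Hence (\ref{sol}) bounds the thermal variance per unit $\ln k$ by
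\begin{equation}\label{Pth}
2\pi^2\mathcal P_{th}(k)\leq\left(\frac{K^3\Theta_{th}}{\omega^2}\,Y\right)_{t_i}+\int\frac{K^3\Theta_{th}}{\omega^2}\,\dd\mu\leq\sup_t\,T^2b\!\left(\frac{k}{aT}\right).
\end{equation}
The last step uses (\ref{sum}) and $\omega\geq K$. The friction has dropped out.

It remains to integrate over $k$. Let $w(t,k)=T^2b(x)$ with $x=k/aT$. Then
\begin{equation}
\sup_tw\leq w(t_i,k)+\int(\partial_tw)_+\dd t,\qquad\partial_tw=-HT^2xb'+T\dot T\,(2b-xb').
\end{equation}
Because $b/x^2$ decreases, $2b-xb'\geq0$, and so
\begin{equation}
(\partial_tw)_+\leq HT^2(-xb')_++(T\dot T)_+(2b-xb').
\end{equation}
At fixed $t$ we have $\dd\ln k=\dd x/x$. The function $b$ has a single maximum and vanishes at both ends, which gives
\begin{equation}
\int_0^\infty(-xb')_+\frac{\dd x}{x}=b_m,\qquad\int_0^\infty b\,\frac{\dd x}{x}=\frac{\pi^2}{6},\qquad\int_0^\infty(2b-xb')\frac{\dd x}{x}=\frac{\pi^2}{3}.
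\end{equation}
Thus $\int\sup_tw\ \dd\ln k\leq b_m\int T^2\dd N+\pi^2\mathcal V/6$. Division by $2\pi^2$ gives (\ref{env}).

Equation (\ref{Pth}) holds at later times too. As $T^2b\leq KT$, noise acting after $t_e$ adds at most $H_eT_{max}/2\pi^2$ to the bound for the modes with $k<a_eH_e$. This is negligible.

\subsection*{A.2 Steps leading to Eqs.~(\ref{P}) and (\ref{Fb})}
Take $H$, $T$ and $\gamma=3HQ>0$ constant, $m=0$ and $t_e\to\infty$. With $z=k/aH$, (\ref{adj}) becomes $z^2B_{zz}+(1+2\nu)zB_z+z^2B=0$, with $B\to1/(2\nu H)$ as $z\to0$. Its solution gives
\begin{equation}
B=\frac{2^{\nu-1}\Gamma(\nu)}{H}\,z^{-\nu}J_\nu(z),\qquad\dd\mu=6Q\,4^{\nu-1}\Gamma(\nu)^2z^{1-2\nu}J_\nu(z)^2\,\dd z .
\end{equation}
Now $2\pi^2\mathcal P=\int K\Theta\,\dd\mu$ with $\Theta=\frac K2\coth(K/2T)$, which is (\ref{P}).

For $0<\lambda<2\nu+1$, the Weber--Schafheitlin integral \cite{watson} reads
\begin{equation}
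\int_0^\infty J_\nu(z)^2z^{-\lambda}\dd z=\frac{\Gamma(\lambda)\,\Gamma(\nu+\frac{1-\lambda}{2})}{2^\lambda\,\Gamma(\frac{1+\lambda}{2})^2\,\Gamma(\nu+\frac{1+\lambda}{2})}.
\end{equation}
The moments $\mu_j=\int z^j\dd\mu$ for $j=0,1,2$ are therefore
\begin{equation}
\mu_j=3Q\,2^j\,\frac{\Gamma(\nu)^2\,\Gamma(2\nu-1-j)\,\Gamma(1+\frac j2)}{\Gamma(\nu-\frac j2)^2\,\Gamma(2\nu-\frac j2)},\qquad\mu_0=\frac{3Q}{2+3Q},\quad\mu_2=1+3Q .
\end{equation}
The inequalities $\max(1,1/y)\leq\coth y\leq1+1/y$ give (\ref{Fb}). The Cauchy--Schwarz inequality gives $\mu_1^2\leq\mu_0\mu_2\leq3Q$.

The value of $\mu_2$ can be checked with the identity
\begin{equation}
\frac{\dd}{\dd t}\left[K^2Y-2HK^2AB+H(H+\gamma)A^2\right]=2\gamma K^4B^2 ,
\end{equation}
which follows from (\ref{adj}). It also shows that a mode starting in its vacuum deep inside the horizon has the same vacuum part $(1+3Q)H^2/4\pi^2$, including at $Q=0$.

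\subsection*{A.3 Optimality of Eq.~(\ref{main})}
Use the background of section \ref{inv} with $\dot H/H^2\to0$ and $m=0$. As (\ref{budget}) is an identity, it suffices to show that $\mathcal P_{th}$ can approach $b_mT^2/2\pi^2$. Choose $\gamma_k=T$ for $K>x_0T$ and $\gamma_k=\gamma_2$ for $K<x_0T$.

During the second stage, for large $\gamma_2$, (\ref{adj}) gives $0\leq B\leq1/\gamma_2$ and $1-A\leq x_0^2T^2/(2H\gamma_2)$. Hence $(A,B)\to(1,0)$ at the switching time as $\gamma_2\to\infty$. Next let $\tau\to\infty$. Before the switch, (\ref{adj}) then describes an oscillator with constant coefficients, for which $Y$ decays backwards in a time of order $1/T$. By (\ref{Y}), $\dd\mu$ acquires unit weight, concentrated at $K=x_0T$. Therefore $2\pi^2\mathcal P_{th}=\int T^2b\,\dd\mu\to b_mT^2$.

A constant friction comes close to this limit. The function $x/(e^x-1)$ is convex, and Jensen's inequality with the weight $z\,\dd\mu$ gives
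\begin{equation}
2\pi^2\mathcal P_{th}\geq T^2\,\frac{\mu_1^2}{\mu_2}\ b\!\left(\frac{\mu_2}{\tau\mu_1}\right).
\end{equation}
For $\tau=\mu_2/(x_0\mu_1)$ and $Q\to\infty$, the right side tends to $\frac\pi4b_mT^2$.

\subsection*{A.4 Steps leading to Eq.~(\ref{frac})}
The field obeys $\ddot\chi+3H\dot\chi+U'=0$, with $\chi=\chi_1$ and $\dot\chi=0$ at $t_1$. Its energy density $\rho_\chi$ does not increase. For class (ii) this gives $\Omega_\chi\leq m^2\chi_1^2/[6\mpl^2H(z_*)^2]$ at $z\geq z_*$, which proves (\ref{frac}).

For class (i) we adapt a Lyapunov function from the theory of damped gradient systems \cite{su,attouch}. The standard background has $\epsilon=-\dot H/H^2\leq2$. Fix $t_2>t_1$ and $\eta\in[0,1]$, and define
\begin{equation}
u(t)=a^3\left[\frac{\eta}{a_2^3H_2}+\int_t^{t_2}\frac{\dd t'}{a^3}\right]\geq0,\qquad\dot u=3Hu-1 .
\end{equation}
The quantity $v=Hu-1$ satisfies $\dd v/\dd N=(3-\epsilon)v+(2-\epsilon)$ with $v(t_2)\leq0$. The source term is non-negative, so integrating backwards gives $v\leq0$ for $t\leq t_2$. Hence $u\leq1/H$ and $\dot u\leq2$.

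The field equation gives $\frac{\dd}{\dd t}(\chi+u\dot\chi)=-uU'$. It follows that
\begin{equation}
\frac{\dd}{\dd t}\left[\tfrac12(\chi+u\dot\chi)^2+u^2U\right]=-u\,(\chi U'-2\dot u\,U)\leq0 .
\end{equation}
Set $X^2=\chi_1^2+2U(\chi_1)/H_1^2$. The choices $\eta=0$ and $\eta=1$ give, at $t_2$,
\begin{equation}
|\chi|\leq X,\qquad\left(\chi+\frac{\dot\chi}{H}\right)^2+\frac{2U}{H^2}\leq X^2 .
\end{equation}
The triangle inequality for the vector $(\dot\chi,\sqrt{2U})/H$ then yields $\sqrt{2\rho_\chi}/H\leq2X$, that is $\Omega_\chi\leq2X^2/3\mpl^2$. A field frozen at $t_1$ has $U\ll H_1^2\chi_1^2$, so $X^2=\chi_1^2$ and (\ref{frac}) follows.

\subsection*{A.5 Steps leading to Eq.~(\ref{point})}
The acoustic angle is $r_s/D$, where $r_s=\int_{z_*}^\infty c_s\,\dd z/H$ and $D=\int_0^{z_*}\dd z/H$ (see \cite{knox}). Bars denote the reference $\Lambda$CDM model, and $f$ is the largest value of $\Omega_\chi$ at $z\geq z_*$. Since $\Lambda$ is negligible at these redshifts, $r_s\geq\sqrt{1-f}\,\bar r_s$.

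Let $D_\Lambda(H_0)$ be the distance in $\Lambda$CDM with the same physical matter and radiation densities. As $\rho_\chi$ does not increase with time, $H(z)$ is at least its $\Lambda$CDM value for the same $H_0$. Hence $D\leq D_\Lambda(H_0)$. Equality of the acoustic angles now gives $D_\Lambda(H_0)\geq\sqrt{1-f}\,D_\Lambda(\bar H_0)$. To first order,
\begin{equation}\label{kap}
\frac{\Delta H_0}{H_0}\leq\frac{f}{2\kappa},\qquad\kappa=-\frac{\partial\ln D_\Lambda}{\partial\ln H_0}=\frac{I_3}{I_1},\qquad I_j=\int_1^{y_*}\frac{\dd y}{E^j},
\end{equation}
where $y=1+z$ and $E^2=\Omega_\Lambda+\Omega_my^3+\Omega_ry^4$.

Integrating the derivative of $y/E$ from $1$ to $y_*$ gives
\begin{equation}
3\Omega_\Lambda I_3=I_1-2+\frac{2y_*}{E_*}+J,\qquad0\leq J=\int_1^{y_*}\frac{\Omega_ry^4}{E^3}\,\dd y\leq\frac{2\Omega_r\sqrt{y_*}}{\Omega_m^{3/2}} .
\end{equation}
The Planck values \cite{planck} are $\Omega_m=0.315$, $y_*=1091$, $\Omega_m/\Omega_r\simeq3400$ and $D=13.87$ Gpc. They give $I_1=3.117$, $2y_*/E_*=0.094$ and $J<0.035$, so that $0.188<\kappa<0.196$. With (\ref{frac}), Eq.~(\ref{kap}) becomes (\ref{point}).

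For the lower bound take $U=\lambda\chi^4/4$, and let primes now denote conformal time derivatives. In the radiation era $a''=0$, so $\psi=a\chi$ obeys $\psi''+\lambda\psi^3=0$. The conserved quantity $\frac12\psi'^2+\frac14\lambda\psi^4$ has the initial value $\frac12a'^2\chi_1^2$. Once the field oscillates rapidly, this quantity equals $a^4\rho_\chi$. The radiation has $a^4\rho_r=3\mpl^2a'^2$, so the field acts as extra radiation with $\rho_\chi/\rho_r=\delta=\chi_1^2/6\mpl^2$.

Choose $\lambda$ so that the oscillations begin after electron--positron annihilation and long before matter--radiation equality. Radiation makes up more than $0.24$ of the density at $z\geq z_*$, so $r_s$ decreases by a fraction of at least $0.12\,\delta$. At fixed $H_0$, the distance $D$ decreases by a fraction of at most $J\delta/2I_1<0.006\,\delta$. Therefore
\begin{equation}
\frac{\Delta H_0}{H_0}\geq\frac{0.114\,\delta}{\kappa}>0.09\,\frac{\chi_1^2}{\mpl^2}.
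\end{equation}

\begin{thebibliography}{99}
\bibitem{berera} A. Berera, Phys. Rev. Lett. 75 (1995) 3218.
\bibitem{poulin} V. Poulin, T. L. Smith, T. Karwal and M. Kamionkowski, Phys. Rev. Lett. 122 (2019) 221301.
\bibitem{agrawal} P. Agrawal, F.-Y. Cyr-Racine, D. Pinner and L. Randall, arXiv:1904.01016.
\bibitem{planck} Planck Collaboration, Astron. Astrophys. 641 (2020) A6.
\bibitem{riess} A. G. Riess et al., Astrophys. J. Lett. 934 (2022) L7.
\bibitem{ringeval} C. Ringeval, T. Suyama, T. Takahashi, M. Yamaguchi and S. Yokoyama, Phys. Rev. Lett. 105 (2010) 121301, arXiv:1006.0368.
\bibitem{glavan} D. Glavan, T. Prokopec and A. A. Starobinsky, arXiv:1710.07824.
\bibitem{belgacem} E. Belgacem and T. Prokopec, arXiv:2111.04803.
\bibitem{hardwick} R. J. Hardwick, V. Vennin, C. T. Byrnes, J. Torrado and D. Wands, JCAP 10 (2017) 018, arXiv:1701.06473.
\bibitem{graham} C. Graham and I. G. Moss, JCAP 07 (2009) 013, arXiv:0905.3500.
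\bibitem{ramos} R. O. Ramos and L. A. da Silva, JCAP 03 (2013) 032.
\bibitem{vicente} G. S. Vicente, L. A. da Silva and R. O. Ramos, arXiv:1509.08983.
\bibitem{AS} Anupama B and P. K. Suresh, \emph{Unraveling the Hubble tension with warm inflation}, arXiv:2508.10835.
\bibitem{arkani} N. Arkani-Hamed, S. Dubovsky, A. Nicolis, E. Trincherini and G. Villadoro, JHEP 05 (2007) 055, arXiv:0704.1814.
\bibitem{SY} A. A. Starobinsky and J. Yokoyama, Phys. Rev. D 50 (1994) 6357.
\bibitem{laine} M. Laine, S. Procacci and A. Rogelj, arXiv:2507.12849.
\bibitem{tsm} M. Bastero-Gil, A. Berera, R. O. Ramos and J. G. Rosa, JCAP 01 (2013) 016.
\bibitem{wli} M. Bastero-Gil, A. Berera, R. O. Ramos and J. G. Rosa, Phys. Rev. Lett. 117 (2016) 151301.
\bibitem{dmm} A. Berera, M. Gleiser and R. O. Ramos, Phys. Rev. Lett. 83 (1999) 264.
\bibitem{mwi} K. V. Berghaus, P. W. Graham and D. E. Kaplan, JCAP 03 (2020) 034.
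\bibitem{BK} K. V. Berghaus and T. Karwal, Phys. Rev. D 101 (2020) 083537.
\bibitem{watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press (1944), \S13.41.
\bibitem{su} W. Su, S. Boyd and E. J. Cand\`es, J. Mach. Learn. Res. 17(153) (2016) 1.
\bibitem{attouch} H. Attouch and A. Cabot, J. Differential Equations 263 (2017) 5412.
\bibitem{knox} L. Knox and M. Millea, Phys. Rev. D 101 (2020) 043533.
\end{thebibliography}

\end{document}
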